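\documentclass[12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\fn}{\mathsf{f}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\infl}{\operatorname{Inf}}
\newcommand{\defl}{\operatorname{Def}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\asc}{\operatorname{asc}}
\DeclareMathOperator*{\avg}{\mathbb{E}}

\begin{document}

\title{A short proof that unitriangular induction is a Hopf algebra homomorphism}
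\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gagnon showed that the class functions of the unitriangular groups $\UT_{n}(\FF_{q})$ form a Hopf algebra, and that induction is a homomorphism from it to Zelevinsky's Hopf algebra of $\GL_{n}(\FF_{q})$ class functions.
This paper gives a short, self-contained proof of both statements.
The Hopf axioms are checked one matrix entry at a time, and the homomorphism property is reduced to the orbit--stabilizer theorem for subspaces of $\FF_{q}^{n}$.
Gagnon's Hopf monoid and his embedding of Guay-Paquet's Hopf algebra follow from the same formulas.
\end{abstract}
{\small \textbf{Keywords} Hopf algebra, unitriangular group, class function, induction}

\section{Introduction}
\label{sec:intro}

Since the work of Green~\cite{Green}, the characters of $\GL_{n} = \GL_{n}(\FF_{q})$ have been studied for all $n$ at once.
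Zelevinsky~\cite{Zel} expressed this theory through a Hopf algebra
\[
\cf(\GL_{\bullet}) = \bigoplus_{n \ge 0} \cf(\GL_{n})
\]
of class functions, with parabolic induction as product and parabolic restriction as coproduct.
Gagnon~\cite{Gag} found a counterpart for the subgroups $\UT_{n} \subseteq \GL_{n}$ of upper triangular matrices with ones on the diagonal.
His main result puts a Hopf algebra structure on $\cf(\UT_{\bullet}) = \bigoplus_{n \ge 0} \cf(\UT_{n})$ for which
\[
\ind = \bigoplus_{n \ge 0} \ind^{\GL_{n}}_{\UT_{n}} \colon \cf(\UT_{\bullet}) \longrightarrow \cf(\GL_{\bullet})
\]
is a Hopf algebra homomorphism.
It underlies his realization of chromatic quasisymmetric functions and vertical strip LLT polynomials by characters of $\GL_{n}$~\cite{Gagb}.

This paper reproves the two halves of that result, stated below as Theorems~\ref{thm:hopf} and~\ref{thm:hom}.
The only earlier proof that I know of is the original one.
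It first builds a Hopf monoid from Levi, radical, and parabolic subgroups indexed by set compositions, deriving the axioms from the way these subgroups intersect and factor, and then applies a Fock functor.
For the homomorphism it uses the Bruhat decomposition, the Mackey formula, and two further identities that move induction past inflation and past deflation.
The last identity is the main computation, and is proved by counting the fibers of an auxiliary map~\cite[Section~6.2]{Gag}.

Two observations shorten this route.
The first is that the bialgebra identities do not involve the group law.
They hold for all functions on $\UT_{n}$, so it is enough to check them on products of functions of single matrix entries.
On such a product, each term of the coproduct is one tensor with an explicit coefficient.
The second is that no function induced from $\UT_{n}$ has to be evaluated.
Pairing with a test function replaces $\ind$ by restriction and Zelevinsky's coproduct by his product, which is a sum over invariant subspaces.
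Grouping these subspaces into $\UT_{n}$-orbits produces Gagnon's coproduct term by term, and neither of the two commutation identities is needed.

Both observations draw on earlier work.
Aguiar, Bergeron, and Thiem~\cite{ABT}, who use the same product and a different coproduct, also treat all functions before passing to class functions.
The entrywise check is a weighted form of Guay-Paquet's edgewise check for his Hopf algebra of ordered graphs~\cite[Section~3]{GP}.
The sum over invariant subspaces goes back to Green~\cite{Green}, and grouping by orbits is the idea behind Mackey's formula~\cite[Section~7.3]{Serre}; the orbits here correspond to the double cosets in~\cite{Gag}.
Restriction appears as the transpose of $\ind$ in~\cite[Section~2.4]{Gagb}, where it serves to apply the homomorphism.
What is new here is the proof obtained by combining these tools.

Section~\ref{sec:prelims} fixes notation and proves one lemma of linear algebra.
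Section~\ref{sec:hopf} constructs the Hopf algebra, and Section~\ref{sec:GL} treats induction.
Section~\ref{sec:further}, on which the earlier sections do not depend, recovers the Hopf monoid and the Hopf subalgebra of~\cite{Gag}.

\section{Class functions and unitriangular groups}
\label{sec:prelims}

Section~\ref{sec:cf} recalls the standard maps between spaces of class functions, and Section~\ref{sec:subspaces} describes how unitriangular matrices act on subspaces.

\subsection{Class functions}
\label{sec:cf}

For a finite group $G$, let $\fn(G)$ be the space of all functions $G \to \CC$ and $\cf(G)$ the subspace of class functions.
Identify $\fn(G \times H)$ with $\fn(G) \otimes \fn(H)$, and likewise for $\cf$.
Write $\avg$ for the average over a finite set.
The symmetric bilinear form
\[
\langle f, g \rangle_{G} = \avg_{x \in G} f(x) g(x)
\]
is nondegenerate on $\cf(G)$.
If $f$ or $g$ is defined on a larger group, it is understood to be restricted to $G$.
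For a subgroup $H \subseteq G$ and $f \in \cf(H)$, the induced function is
\[
\ind^{G}_{H} f(y) = \sum_{\substack{xH \in G/H \\ x^{-1} y x \in H}} f(x^{-1} y x),
\]
and Frobenius reciprocity~\cite[Section~7.2]{Serre} states that
\begin{equation}
\label{eq:frobenius}
\langle \ind^{G}_{H} f, \theta \rangle_{G} = \langle f, \theta \rangle_{H} \qquad \text{for $\theta \in \cf(G)$.}
\end{equation}

Given a surjective homomorphism $p \colon H \to K$, the \emph{inflation} of $g \in \fn(K)$ and the \emph{deflation} of $f \in \fn(H)$ are
\[
\infl g = g \circ p \qquad \text{and} \qquad \defl f(k) = \avg_{h \in p^{-1}(k)} f(h).
\]
Both operations preserve class functions; for deflation, the reason is that conjugation by $x \in H$ carries the fiber over $k$ onto the fiber over $p(x) k p(x)^{-1}$.
Since all fibers have the same size,
\begin{equation}
\label{eq:infdef}
\langle \defl f, g \rangle_{K} = \langle f, \infl g \rangle_{H}.
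\end{equation}

\subsection{Coordinate subspaces}
\label{sec:subspaces}

Let $N$ be a finite totally ordered set, such as $[n] = \{1 < \cdots < n\}$.
Each subset $I \subseteq N$ inherits the order, and $I^{c}$ denotes its complement.
Let $\UT_{N}$ be the group of upper unitriangular matrices over $\FF_{q}$ with rows and columns indexed by $N$.
The order-preserving bijection $N \to [|N|]$ identifies $\UT_{N}$ with $\UT_{|N|}$, and all of the constructions below respect this identification.

The group $\UT_{N}$ acts on the space $V = \FF_{q}^{N}$ of column vectors, with standard basis $(e_{r})_{r \in N}$.
For $I \subseteq N$, let $V_{I}$ be the span of $\{e_{r} \mid r \in I\}$, and write $u_{I} = (u_{rs})_{r, s \in I}$ for the principal submatrix of a matrix $u$.
The stabilizer of $V_{I}$ is
\[
\UP_{I} = \{ u \in \UT_{N} \mid \text{$u_{rs} = 0$ for all $r \in I^{c}$ and $s \in I$} \}.
\]
An element $u$ of this group acts by $u_{I}$ on $V_{I}$ and by $u_{I^{c}}$ on $V/V_{I}$.
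Hence
\[
p_{I} \colon \UP_{I} \longrightarrow \UT_{I} \times \UT_{I^{c}}, \qquad u \longmapsto (u_{I}, u_{I^{c}}),
\]
is a homomorphism.
It is surjective, because the two submatrices can be chosen freely.

\begin{lem}
\label{lem:echelon}
Each $\UT_{N}$-orbit of subspaces of $V$ contains exactly one $V_{I}$.
\end{lem}
\begin{proof}
This is Gaussian elimination.
The \emph{pivot} of a nonzero vector is the position of its last nonzero coordinate; let $\piv(W)$ be the set of pivots occurring in a subspace $W$.
Unitriangular matrices preserve pivots and $\piv(V_{I}) = I$, so an orbit contains at most one $V_{I}$.

Given $W$, put $I = \piv(W)$.
Choose $u \in \UT_{N}$ whose column $s$ is a suitably scaled vector of $W$ with pivot $s$ if $s \in I$, and is $e_{s}$ otherwise.
Then $V_{I} \subseteq u^{-1}W$.
If this inclusion were strict, $u^{-1}W$ would contain a nonzero vector of $V_{I^{c}}$, contradicting $\piv(u^{-1}W) = I$.
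\end{proof}

\section{The Hopf algebra $\cf(\UT_{\bullet})$}
\label{sec:hopf}

This section defines the structure maps, on arbitrary functions, and verifies the Hopf axioms.
Parts of a decomposition are allowed to be empty, and $A < B$ means that each element of $A$ precedes each element of $B$.

If $N = A \sqcup B$ with $A < B$, then $\UP_{A} = \UT_{N}$.
The product of $f \in \fn(\UT_{A})$ and $g \in \fn(\UT_{B})$ is the inflation of $f \otimes g$ along $p_{A}$:
\[
(f \cdot g)(u) = f(u_{A})\, g(u_{B}) \qquad \text{for $u \in \UT_{N}$.}
\]
For any decomposition $N = I \sqcup J$, deflation along $p_{I}$ gives a map
\[
\Delta_{I, J} = \defl \circ \res^{\UT_{N}}_{\UP_{I}} \colon \fn(\UT_{N}) \longrightarrow \fn(\UT_{I}) \otimes \fn(\UT_{J}).
\]
On class functions these are the maps of~\cite[Section~5.2]{Gag}, where the kernel of $p_{I}$ is called $\mathrm{UR}_{I}$ and its image is realized as a subgroup $\mathrm{UL}_{I}$.

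\begin{thm}[{Gagnon~\cite[Section~5.2]{Gag}}]
\label{thm:hopf}
The product $f \cdot g$ and the coproduct
\[
\Delta f = \sum_{I \subseteq [n]} \Delta_{I, I^{c}} f, \qquad f \in \cf(\UT_{n}),
\]
make $\cf(\UT_{\bullet})$ a graded connected Hopf algebra.
\end{thm}

The proof, given in Section~\ref{sec:hopfproof}, rests on Equation~\eqref{eq:pure} below.

\subsection{Pure functions}
\label{sec:pure}

Call $f \in \fn(\UT_{N})$ \emph{pure} if it has the form
\[
f(u) = \prod_{r < s} f_{rs}(u_{rs}) \qquad \text{with} \qquad f_{rs} \colon \FF_{q} \longrightarrow \CC.
\]
The indicator function of a single matrix is pure, so pure functions span $\fn(\UT_{N})$.
Fix such a factorization, and let $f_{I} \in \fn(\UT_{I})$ be the product of the factors with $r, s \in I$.
For disjoint subsets $I, J \subseteq N$, put
\[
w_{f}(I, J) = \prod_{\substack{r < s \\ r \in I,\; s \in J}} \Big( \avg_{x \in \FF_{q}} f_{rs}(x) \Big) \prod_{\substack{r < s \\ r \in J,\; s \in I}} f_{rs}(0).
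\]
Suppose that $N = I \sqcup J$.
On a fiber of $p_{I}$, the submatrices $u_{I}$ and $u_{J}$ are fixed, the entries in $J \times I$ are zero, and the entries in $I \times J$ above the diagonal range independently over $\FF_{q}$.
Averaging $f$ over the fiber therefore gives
\begin{equation}
\label{eq:pure}
\Delta_{I, J} f = w_{f}(I, J)\; f_{I} \otimes f_{J}.
\end{equation}

\begin{ex}
For $N = [4]$, $I = \{2, 4\}$, and $J = \{1, 3\}$, the fibers of $p_{I}$ have the form
\[
\begin{bmatrix} 1 & 0 & b & 0 \\ 0 & 1 & \ast & a \\ 0 & 0 & 1 & 0 \\ 0 & 0 & 0 & 1 \end{bmatrix}
\]
with $a$ and $b$ fixed.
The average of $f$ is $(\avg f_{23})\, f_{12}(0) f_{14}(0) f_{34}(0) \cdot f_{24}(a) f_{13}(b)$.
\end{ex}

\begin{prop}
\label{prop:axioms}
The following identities hold on arbitrary functions.
\begin{enumerate}
\item If $N = I \sqcup J \sqcup K$, then
\[
(\Delta_{I, J} \otimes \id) \circ \Delta_{I \cup J, K} = (\id \otimes \Delta_{J, K}) \circ \Delta_{I, J \cup K}.
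\]
\item If $N = I \sqcup J = A \sqcup B$ with $A < B$, then for $f \in \fn(\UT_{A})$ and $g \in \fn(\UT_{B})$,
\[
\Delta_{I, J}(f \cdot g) = \Delta_{I \cap A, J \cap A}(f) \cdot \Delta_{I \cap B, J \cap B}(g),
\]
where tensors are multiplied factor by factor.
\end{enumerate}
\end{prop}
\begin{proof}
By linearity, assume that $f$ and $g$ are pure.
The weight $w_{f}$ is multiplicative over disjoint unions in each argument.
So by~\eqref{eq:pure}, both maps in the first identity send $f$ to
\[
w_{f}(I, J)\, w_{f}(I, K)\, w_{f}(J, K)\; f_{I} \otimes f_{J} \otimes f_{K}.
\]
For the second, $h = f \cdot g$ is pure: its factors are those of $f$ and $g$, along with $h_{rs} = 1$ for $r \in A$ and $s \in B$.
These constant factors contribute $1$ whether they are averaged, evaluated at zero, or kept.
Thus
\begin{gather*}
w_{h}(I, J) = w_{f}(I \cap A, J \cap A)\, w_{g}(I \cap B, J \cap B), \\
h_{I} = f_{I \cap A} \cdot g_{I \cap B}, \qquad h_{J} = f_{J \cap A} \cdot g_{J \cap B},
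\end{gather*}
and~\eqref{eq:pure} gives the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hopf}}
\label{sec:hopfproof}

\begin{proof}
Both operations are graded, and they preserve class functions by Section~\ref{sec:cf}.
The product is associative, since either bracketing of $f \cdot g \cdot h$ is the function $f(u_{A}) g(u_{B}) h(u_{C})$ for consecutive intervals $A, B, C$.
Its unit is $1 \in \cf(\UT_{0}) = \CC$.
As $\Delta_{\emptyset, N} f = 1 \otimes f$ and $\Delta_{N, \emptyset} f = f \otimes 1$, projection to degree zero is a counit, and it is multiplicative.

Summing the first identity of Proposition~\ref{prop:axioms} over all $(I, J, K)$ shows that $\Delta$ is coassociative.
Summing the second over all $I$, that is, over all pairs of subsets $I \cap A \subseteq A$ and $I \cap B \subseteq B$, shows that $\Delta(f \cdot g) = \Delta f \cdot \Delta g$.
So $\cf(\UT_{\bullet})$ is a graded connected bialgebra, and every such bialgebra has an antipode~\cite[Section~1.4]{GR}.
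\end{proof}

\section{Induction from $\UT_{n}$ to $\GL_{n}$}
\label{sec:GL}

This section proves the second half of the main result.
Section~\ref{sec:zel} recalls the operations of $\cf(\GL_{\bullet})$, and Section~\ref{sec:homproof} contains the proof.

\begin{thm}[{Gagnon~\cite[Theorem~6.1]{Gag}}]
\label{thm:hom}
Induction $\ind \colon \cf(\UT_{\bullet}) \to \cf(\GL_{\bullet})$ is a homomorphism of graded Hopf algebras.
\end{thm}

\subsection{Zelevinsky's product and coproduct}
\label{sec:zel}

Let $n = i + j$ and $V = \FF_{q}^{n}$.
The stabilizer $P_{i}$ of $V_{[i]}$ in $\GL_{n}$ maps onto $\GL_{i} \times \GL_{j}$ by taking diagonal blocks.
With inflation and deflation along this map, the product of Zelevinsky's Hopf algebra~\cite[Section~9.1]{Zel} and the $(i, j)$ component of its coproduct are
\[
\chi \ast \psi = \ind^{\GL_{n}}_{P_{i}} \infl (\chi \otimes \psi)
\qquad \text{and} \qquad
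D_{i, j} \theta = \defl \res^{\GL_{n}}_{P_{i}} \theta,
\]
for $\chi \in \cf(\GL_{i})$, $\psi \in \cf(\GL_{j})$, and $\theta \in \cf(\GL_{n})$.
By~\eqref{eq:frobenius} and~\eqref{eq:infdef}, they are adjoint:
\begin{equation}
\label{eq:adjoint}
\langle D_{i, j} \theta, \chi \otimes \psi \rangle_{\GL_{i} \times \GL_{j}} = \langle \theta, \chi \ast \psi \rangle_{\GL_{n}}.
\end{equation}

The cosets $xP_{i}$ correspond to the $i$-dimensional subspaces $W = xV_{[i]}$.
For $y \in \GL_{n}$, the condition $x^{-1} y x \in P_{i}$ says that $yW = W$, and the diagonal blocks of $x^{-1} y x$ are then matrices for the maps $y|_{W}$ and $y|_{V/W}$.
The definition of induction thus becomes Green's formula
\begin{equation}
\label{eq:green}
(\chi \ast \psi)(y) = \sum_{\substack{\dim W = i \\ yW = W}} \chi(y|_{W})\, \psi(y|_{V/W}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hom}}
\label{sec:homproof}

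\begin{proof}
The map $\ind$ is graded and is the identity in degree zero, so it preserves the unit and counit.
A bialgebra homomorphism between Hopf algebras preserves antipodes~\cite[Section~1.4]{GR}, so only products and coproducts remain.
Fix $n = i + j$, and let $\chi$, $\psi$, and $\theta$ be arbitrary class functions as in Section~\ref{sec:zel}.

\emph{Products.}
Let $f \in \cf(\UT_{i})$ and $g \in \cf(\UT_{j})$.
The elements of $\UT_{n}$ are the matrices $\left[\begin{smallmatrix} a & c \\ 0 & b \end{smallmatrix}\right]$ with $a \in \UT_{i}$, $b \in \UT_{j}$, and $c$ arbitrary.
On such a matrix $f \cdot g$ takes the value $f(a) g(b)$, while the average of $\theta$ over $c$ is $D_{i, j}\theta(a, b)$.
Together with~\eqref{eq:frobenius} and~\eqref{eq:adjoint}, this gives
\begin{align*}
\langle \ind(f \cdot g), \theta \rangle_{\GL_{n}}
&= \langle f \cdot g, \theta \rangle_{\UT_{n}}
= \langle f \otimes g, D_{i, j} \theta \rangle_{\UT_{i} \times \UT_{j}} \\
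&= \langle \ind f \otimes \ind g, D_{i, j} \theta \rangle_{\GL_{i} \times \GL_{j}}
= \langle \ind f \ast \ind g, \theta \rangle_{\GL_{n}}.
\end{align*}
By nondegeneracy, $\ind(f \cdot g) = \ind f \ast \ind g$.

\emph{Coproducts.}
Let $f \in \cf(\UT_{n})$, and for each $i$-dimensional subspace $W \subseteq V$ put
\[
T(W) = \sum_{\substack{u \in \UT_{n} \\ uW = W}} f(u)\, \chi(u|_{W})\, \psi(u|_{V/W}).
\]
Applying~\eqref{eq:adjoint}, \eqref{eq:frobenius}, and~\eqref{eq:green} in turn,
\begin{equation}
\label{eq:sumW}
\langle D_{i, j} \ind f, \chi \otimes \psi \rangle_{\GL_{i} \times \GL_{j}}
= \langle f, \chi \ast \psi \rangle_{\UT_{n}}
= \frac{1}{|\UT_{n}|} \sum_{\dim W = i} T(W).
\end{equation}
Because $f$, $\chi$, and $\psi$ are class functions, the substitution $u \mapsto x u x^{-1}$ shows that $T(xW) = T(W)$ for $x \in \UT_{n}$.
By Lemma~\ref{lem:echelon} the orbits are represented by the $V_{I}$ with $|I| = i$, and the orbit of $V_{I}$ has $|\UT_{n}|/|\UP_{I}|$ elements.
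The contribution of this orbit to~\eqref{eq:sumW} is therefore
\begin{align*}
\frac{T(V_{I})}{|\UP_{I}|}
&= \avg_{u \in \UP_{I}} f(u)\, \chi(u_{I})\, \psi(u_{I^{c}}) \\
&= \langle \Delta_{I, I^{c}} f, \chi \otimes \psi \rangle_{\UT_{i} \times \UT_{j}} && \text{by~\eqref{eq:infdef}} \\
&= \langle (\ind \otimes \ind) \Delta_{I, I^{c}} f, \chi \otimes \psi \rangle_{\GL_{i} \times \GL_{j}} && \text{by~\eqref{eq:frobenius}.}
\end{align*}
The functions $\chi \otimes \psi$ span $\cf(\GL_{i} \times \GL_{j})$, so
\[
D_{i, j} \ind f = (\ind \otimes \ind) \sum_{|I| = i} \Delta_{I, I^{c}} f.
\]
The right side is the $(i, j)$ component of $(\ind \otimes \ind) \Delta f$, as required.
\end{proof}

\begin{ex}
Take $i = j = 1$ and $\chi = \psi = 1$.
The line $V_{\{1\}}$ is fixed by all $q$ elements of $\UT_{2}$, and contributes $\avg f = \Delta_{\{1\}, \{2\}} f$ to~\eqref{eq:sumW}.
Each of the other $q$ lines is fixed only by the identity, and together they contribute $q \cdot f(1)/q = \Delta_{\{2\}, \{1\}} f$.
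\end{ex}

\section{The Hopf monoid and a sub-Hopf algebra}
\label{sec:further}

This section reads two more results of~\cite{Gag} off the formulas in Section~\ref{sec:pure}.

\subsection{The Hopf monoid $\mathbf{cf}$}
\label{sec:monoid}

For a finite set $S$, let $\mathbf{cf}[S]$ be the direct sum of the spaces $\cf(\UT_{(S, \tau)})$ over all total orders $\tau$ of $S$, with bijections acting by relabeling.
For $S = I \sqcup J$, define $\mu_{I, J} \colon \mathbf{cf}[I] \otimes \mathbf{cf}[J] \to \mathbf{cf}[S]$ on each summand by concatenating the two orders and forming $f \cdot g$.
Define $\Delta_{I, J}$ on each summand as in Section~\ref{sec:hopf}.
Iterating these maps gives the ones attached to set compositions $(A_{1}, \ldots, A_{\ell})$ in~\cite[Section~4]{Gag}.
Indeed, the iterated product is inflation from the diagonal blocks, and by~\eqref{eq:pure} the iterated coproduct keeps, averages, or sets to zero an above-diagonal entry in $A_{k} \times A_{m}$ according as $k = m$, $k < m$, or $k > m$.

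The Fock functor $\overline{\mathcal{K}}$ of~\cite[Chapter~15]{AM} sends a Hopf monoid $\mathbf{h}$ to the direct sum of the $S_{n}$-coinvariants of the spaces $\mathbf{h}[n]$.
After order-preserving relabeling, its product is induced by $\mu_{[i], [i]^{c}}$ and its coproduct by $\sum_{I} \Delta_{I, I^{c}}$.

\begin{cor}[{\cite[Sections~4 and~5.2]{Gag}}]
These maps make $\mathbf{cf}$ a connected Hopf monoid, and $\overline{\mathcal{K}}(\mathbf{cf}) \cong \cf(\UT_{\bullet})$ as graded Hopf algebras.
\end{cor}
\begin{proof}
The axioms are listed in~\cite[Section~1.1]{ABT}.
The maps commute with relabeling, $\mathbf{cf}[\emptyset] = \CC$, and the maps with an empty part are the canonical identifications.
Associativity was checked in Section~\ref{sec:hopfproof}.
Coassociativity and compatibility are, on each summand, the two identities of Proposition~\ref{prop:axioms}.
Finally, $S_{n}$ permutes the summands of $\mathbf{cf}[n]$ simply transitively, so the summand $\cf(\UT_{n})$ maps bijectively onto the coinvariants.
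Under this bijection the operations of $\overline{\mathcal{K}}(\mathbf{cf})$ are by definition those of Theorem~\ref{thm:hopf}.
\end{proof}

\subsection{Indifference graphs}
\label{sec:graphs}

A graph $\gamma$ on $[n]$ is an \emph{indifference graph} if $\{r', s'\}$ is an edge whenever $\{r, s\}$ is an edge and $r \le r' < s' \le s$.
This class is closed under taking induced subgraphs $\gamma|_{I}$ and ordered disjoint unions $\gamma \oplus \eta$.
Let $\delta_{\gamma}$ be the indicator function of the set of $u \in \UT_{n}$ with $u_{rs} = 0$ for every edge $\{r < s\}$, and let $\asc_{I}(\gamma)$ count the edges $\{r < s\}$ with $r \in I$ and $s \notin I$.

\begin{cor}[{\cite[Section~7.3]{Gag}}]
As $\gamma$ runs over the indifference graphs, the functions $\delta_{\gamma}$ form a basis of a sub-Hopf algebra of $\cf(\UT_{\bullet})$, with
\[
\delta_{\gamma} \cdot \delta_{\eta} = \delta_{\gamma \oplus \eta}
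\qquad \text{and} \qquad
\Delta \delta_{\gamma} = \sum_{I \subseteq [n]} q^{-\asc_{I}(\gamma)}\, \delta_{\gamma|_{I}} \otimes \delta_{\gamma|_{I^{c}}}.
\]
This is Guay-Paquet's Hopf algebra of Dyck paths~\cite[Section~6]{GP}, with its parameter set to $q^{-1}$.
\end{cor}
\begin{proof}
For $x, u \in \UT_{n}$, the $(r, s)$ entry of $x(u - 1)x^{-1}$ is a linear combination of the $u_{r's'}$ with $r \le r' < s' \le s$, so $\delta_{\gamma}$ is a class function.
It is also pure: its factor at $(r, s)$ is the indicator function of $0$ for an edge, and the constant $1$ otherwise.
These two functions on $\FF_{q}$ are linearly independent, and hence so are the $\delta_{\gamma}$.
The product formula is immediate.
The coproduct formula is~\eqref{eq:pure}, since the indicator function of $0$ has average $q^{-1}$ and value $1$ at $0$.
\end{proof}

\end{document}
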